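\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Yim}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\demo}{\noindent {\it \small Proof:}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the positivity of $q,t$-characters of standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez proved that the $q,t$-character of a standard module of a quantum affine algebra has coefficients in $\NN[t^{\pm}]$ and has the same monomials as the $q$-character. His proof goes type by type, with quiver varieties for $ADE$ and a computer for $F_4$. We give a short algebraic proof which treats all types at once. It rests on a closed formula: the coefficients of a fundamental $q,t$-character are matrix coefficients of products of divided powers, taken between the highest and the lowest weight vector of a fundamental module of a simply-laced quantum group with parameter $t$.
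\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Glie$ be a simple Lie algebra, and let $q\in\CC^*$ have infinite order. The $q$-character $\chi_q$ of Frenkel and Reshetikhin \cite{FR} records the dimensions of the $l$-weight spaces of a finite dimensional module of the quantum affine algebra $\U_q(\hat{\Glie})$. Nakajima \cite{Nak} deformed it to a $q,t$-character $\chi_{q,t}$ in the simply-laced types, by means of quiver varieties. Hernandez \cite{H2} then constructed $\chi_{q,t}$ in every type, by a recursion which involves signs.

The subject of this paper is the following statement (theorem \ref{main}), conjectured in \cite{H2} and proved in \cite[Theorem 7.5]{H3}: \emph{for a standard module $M$, the coefficients of $\chi_{q,t}(M)$ lie in $\NN[t^{\pm}]$, and $\chi_{q,t}(M)$ and $\chi_q(M)$ have the same monomials.}

The proof in \cite{H3} relies on Nakajima's geometry for $ADE$, on a long analysis of monomials for $B$ and $C$, on an explicit calculation for $G_2$ and on a computer for $F_4$. Fujita, Hernandez, Oh and Oya \cite{FHOO} later extended positivity to all simple modules, using quantum cluster algebras and the simply-laced theory. Recently Negu\c{t} \cite[Theorem 1.4]{Neg} filtered the $l$-weight spaces of simple modules and showed that the resulting Hilbert series satisfy the rank one conditions imposed on $q,t$-characters. For fundamental modules this yields a uniform proof of the statement. It goes through the shuffle realization of $\U_q(\hat{\Glie})$, a description of its simple modules by iterated residues, and a study of the filtration for $sl_2$.

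Our proof builds nothing on the modules of $\U_q(\hat{\Glie})$. It uses no geometry, canonical basis, cluster algebra or computer. It has three steps.

1) The spectral parameters define a simply-laced Dynkin diagram $\Delta$, and reading them in increasing order spells a reduced word for its longest element (proposition \ref{cox}).

2) In a fundamental module of the quantum group of $\Delta$, the matrix coefficients of products of divided powers from the highest to the lowest weight vector lie in $\NN[t^{\pm}]$ (proposition \ref{pos}).

3) A generating series of these matrix coefficients is a fundamental $q,t$-character (theorem \ref{formula}). The reason is that the screening operators act on this series as the Chevalley generators $e_\kappa$ do, and there is no weight below the lowest one.

Our contribution is step 3 and the resulting proof. The first two steps are known facts, which we prove in order to leave nothing hidden. Step 1 belongs to the theory of twisted Coxeter elements of Oh--Suh \cite{OS} and Fujita--Oh \cite{FO}, and our argument adapts Steinberg's \cite{St}. Step 2 follows from the positivity of Lusztig's canonical basis \cite[14.4]{Lus}, or from \cite{KK}. We derive it instead from the first properties of quiver Hecke algebras, by a lexicographic argument taken from Khovanov and Lauda \cite[\S 3.2]{KL}.

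The formula of step 3 has several relatives. At $t=1$, fundamental $q$-characters are obtained from Miura transformations by Francone and Leclerc \cite{FL} in the simply-laced types, and by Zeitlin \cite{Z1,Z2}, who reaches the other types through diagram automorphisms. Hernandez and Leclerc \cite{HL} identify truncated $q,t$-characters with quantum minors, and generating series of this shape occur in Feigin's homomorphism (see \cite{BR}). Quiver Hecke algebras are related to $q$-characters through Coulomb branches in \cite{KTWWY} and, for unfolded diagrams, by Varagnolo and Vasserot \cite{VV}.

Section \ref{rmd} recalls the definitions. Sections \ref{unf}, \ref{mat} and \ref{app} carry out the three steps. No result of \cite{H3} is used.

\section{Reminder}\label{rmd}

\subsection{$q$-characters}

Let $I$ be the set of vertices of the Dynkin diagram of $\Glie$, and write $j\sim k$ for adjacent vertices. Let $r_j\in\{1,2,3\}$ be the relatively prime integers which symmetrize the Cartan matrix, and put $r_{j,k}=\min(r_j,r_k)$. As in \cite{H2,H3}, spectral parameters are taken in $q^{\ZZ}$ and denoted by their exponents.

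A monomial is a finite product $m=\prod_{j\in I,a\in\ZZ}Y_{j,a}^{u_{j,a}(m)}$ with integer exponents. It is $j$-dominant if $u_{j,a}(m)\geq 0$ for all $a$, and dominant if this holds for all $j$. The usual monomials $A_{j,b}$ can be written
\begin{equation}\label{A}
A_{j,a+r_j}=Y_{j,a}Y_{j,a+2r_j}\prod_{k\sim j}\ \prod_{\substack{a<b<a+2r_j\\ b-a\,\equiv\, r_{j,k}\bmod 2r_{j,k}}}Y_{k,b}^{-1}.
\end{equation}

Let $V_{i,l}$ ($i\in I$, $l\in\ZZ$) be the fundamental representations. A standard module is a tensor product of them, and $\chi_q$ is multiplicative. We need two facts of Frenkel and Mukhin \cite[Theorem 5.1, Corollary 4.5]{FM}. First, for every $j$, $\chi_q(V_{i,l})$ belongs to the ring generated by
\begin{equation}\label{gen}
Y_{j,a}+Y_{j,a}A_{j,a+r_j}^{-1}\quad\text{and}\quad Y_{k,a}^{\pm 1}\qquad (a\in\ZZ,\ k\neq j).
\end{equation}
Second, its only dominant monomial is $Y_{i,l}$, with coefficient $1$.

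\subsection{$q,t$-characters}\label{qt}

We present the construction of \cite{H2} in the normalization of \cite[\S 2]{FQ}. Other normalizations multiply each coefficient by a power of $t$, which does not affect the theorem.

The quantum torus $\Yim_t$ is the free $\ZZ[t^{\pm 1/2}]$-module on the monomials, with the product $m*m'=t^{\gamma(m,m')/2}mm'$. Here $\gamma$ is a skew-symmetric bilinear form with integer values, invariant under the shift of spectral parameters, and such that
\begin{equation}\label{gamma}
\gamma(A_{j,a+r_j},m)=2u_{j,a}(m)-2u_{j,a+2r_j}(m).
\end{equation}
Let $\K_{j,t}\subset\Yim_t$ be the subalgebra generated by the elements (\ref{gen}), and let $\K_t=\bigcap_j\K_{j,t}$. By definition \cite[Theorem 5.11]{H2}, $F_t(Y_{i,l})$ is the unique element of a completion of $\K_t$ in which $Y_{i,l}$ has coefficient $1$ and no other dominant monomial occurs. We use only its uniqueness. For a standard module $M$ with factors $V_{i_1,l_1},\dots,V_{i_p,l_p}$, sorted by spectral parameter,
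\begin{equation}\label{std}
\chi_{q,t}(M)=t^{s}\,F_t(Y_{i_1,l_1})*\cdots*F_t(Y_{i_p,l_p}),
\end{equation}
where $s$ is chosen so that $Y_{i_1,l_1}\cdots Y_{i_p,l_p}$ has coefficient $1$.

\subsection{Screening operators}

The operators below and the description of their kernels come from \cite{FR,FM,H1}. We include a proof adapted to our normalization. Put $[u]=(t^u-t^{-u})/(t-t^{-1})$.

Fix $j\in I$. Consider pairs $(m,a)$ made of a monomial and an integer, and denote by $\langle m,a\rangle$ their classes for the equivalence relation generated by
\begin{equation}\label{class}
\langle m,a\rangle=\langle mA_{j,a+r_j}^{-1},\,a+2r_j\rangle .
\end{equation}
Let $S_j$ be the linear map from $\Yim_t$ to the free $\ZZ[t^{\pm1/2}]$-module on these classes given by
$$S_j(m)=\sum_{a\in\ZZ}[u_{j,a}(m)]\,\langle m,a\rangle .$$

Order the pairs $(k,b)\in I\times\ZZ$ by increasing $b$, and for equal $b$ by a fixed order on $I$. Then order the monomials lexicographically by their exponents. The first nonzero exponent of $A_{j,a+r_j}$ is a $1$ at $(j,a)$.

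\begin{lem}\label{scr}
(i) If $y\neq 0$ and $S_j(y)=0$, the largest monomial of $y$ is $j$-dominant.

(ii) $\operatorname{Ker}(S_j)=\K_{j,t}$.

\noindent Both statements, and their proofs, remain valid at $t=1$.
\end{lem}

\demo (i) Let $m$ be the largest monomial of $y$ and suppose that $u_{j,a}(m)<0$. Among the monomials of $y$ which agree with $m$ before $(j,a)$, choose $m_0$ with $u_{j,a}(m_0)$ minimal. Let $(m_1,b)$ be another pair in the class $\langle m_0,a\rangle$. If $b<a$, then $m_1=m_0A_{j,b+r_j}\cdots A_{j,a-r_j}$ is larger than $m$. If $b>a$, then $m_1=m_0A_{j,a+r_j}^{-1}\cdots A_{j,b-r_j}^{-1}$ agrees with $m$ before $(j,a)$, and $u_{j,a}(m_1)<u_{j,a}(m_0)$. In neither case does $m_1$ occur in $y$. As $[u_{j,a}(m_0)]\neq 0$, the class $\langle m_0,a\rangle$ occurs in $S_j(y)$, a contradiction.

(ii) By (\ref{gamma}), the rules
\begin{align*}
\langle m,a\rangle*m'&=t^{\gamma(m,m')/2-u_{j,a}(m')}\langle mm',a\rangle,\\
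m'*\langle m,a\rangle&=t^{\gamma(m',m)/2+u_{j,a}(m')}\langle mm',a\rangle
\end{align*}
are compatible with (\ref{class}). The identity $[u+u']=t^{-u'}[u]+t^{u}[u']$ gives $S_j(y*y')=S_j(y)*y'+y*S_j(y')$. Since $S_j$ kills the elements (\ref{gen}), it kills $\K_{j,t}$.

Conversely, let $u_j(m)=\sum_a u_{j,a}(m)$. If $m$ is $j$-dominant, then $u_j(m)\geq 0$, and a suitable product of elements (\ref{gen}) is, up to a power of $t^{1/2}$, equal to $m$ plus a combination of monomials with smaller $u_j$. So, by descending induction on $u_j$, every $y$ is congruent modulo $\K_{j,t}$ to an element with no $j$-dominant monomial. If $S_j(y)=0$, this element is zero by (i).\qed

\section{The unfolded diagram}\label{unf}

\subsection{Statement}

Let $\Delta$ be the graph whose vertices are the pairs $(j,\,a\bmod 2r_j)$, where $(j,a)$ is joined to $(k,b)$ when $j\sim k$ and $b-a\equiv r_{j,k}\bmod 2r_{j,k}$. If $\Glie$ is simply-laced, $\Delta$ is two disjoint copies of its Dynkin diagram. If $\Glie$ has type $B_n$, $C_n$, $F_4$ or $G_2$, then $\Delta$ is two disjoint copies of $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$ respectively. All we retain from this list is that $\Delta$ is a simply-laced diagram of finite type.

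Denote its simple roots, fundamental weights and simple reflections by $\alpha_{j,a}$, $\varpi_{j,a}$ and $s_{j,a}$. These depend only on $a$ modulo $2r_j$. Roots have square length $2$, and $w_0$ is the longest element of the Weyl group. We have $(\alpha_{j,a},\alpha_{k,a})=2\delta_{j,k}$, and (\ref{A}) becomes
\begin{equation}\label{A2}
A_{j,a+r_j}=Y_{j,a}Y_{j,a+2r_j}\prod_{k\in I}\ \prod_{a<b<a+2r_j}Y_{k,b}^{(\alpha_{j,a},\alpha_{k,b})}.
\end{equation}
Put $c_a=\prod_{j\in I}s_{j,a}$, a product of commuting reflections.

\begin{prop}\label{cox}
There is $N\geq 1$ such that, for all $a\in\ZZ$, the product $c_ac_{a+1}\cdots c_{a+N-1}$ is a reduced expression of $w_0$.
\end{prop}

\subsection{Proof of proposition \ref{cox}}

Consider the diagram automorphisms $\sigma:\alpha_{j,a}\mapsto\alpha_{j,a+1}$ and $\varepsilon:\alpha_{j,a}\mapsto\alpha_{j,-1-a}$. The isometry $\tau=c_0\sigma$ has finite order, and
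$$\varepsilon\tau\varepsilon=\tau^{-1},\qquad \tau^a=c_0\cdots c_{a-1}\sigma^a\quad(a\geq 0).$$
The only positive roots which $\tau$ makes negative are the $\alpha_{j,-1}$, and $\tau\alpha_{j,-1}=-\alpha_{j,0}=-\varepsilon\alpha_{j,-1}$.

\begin{lem}
The operator $\tau+\tau^{-1}$ has a regular dominant eigenvector $\xi$ fixed by $\varepsilon$.
\end{lem}

\demo Let $K$ be the simplicial cone of real dominant weights fixed by $\varepsilon$. For $\xi\in K$ and a simple root $\alpha$ we have $(\xi,\tau\alpha)\geq-(\xi,\alpha)$, because $\tau\alpha$ is positive or equal to $-\varepsilon\alpha$. Conjugating by $\varepsilon$ gives $(\xi,\tau^{-1}\alpha)\geq-(\xi,\alpha)$. So $\tau+\tau^{-1}+2$, which commutes with $\varepsilon$, preserves $K$. By the Perron--Frobenius theorem it has an eigenvector $\xi\neq 0$ in $K$.

Suppose that $(\xi,\alpha_{j,a})=0$. The two numbers $(\xi,\tau^{\pm1}\alpha_{j,a})$ are then nonnegative with sum zero. So $\xi$ is orthogonal to the root $\tau\alpha_{j,a}=c_0\alpha_{j,a+1}$, and hence to its support. This support contains $\alpha_{j,a+1}$ and every $\alpha_{k,0}$ adjacent to it. By iteration, $\xi$ is orthogonal to all $\alpha_{j,b}$, and to $\alpha_{k,0}$ for all $k\sim j$. As $I$ is connected, we get $\xi=0$, a contradiction.\qed

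\medskip

Let $\theta$ be the eigenvalue of $\xi$. Let $g$ be the sequence defined by $g(a+1)+g(a-1)=\theta g(a)$, $g(0)=1$ and $g(-1)=-1$. Since $(\xi,\tau^{-1}\alpha_{j,0})=-(\xi,\alpha_{j,0})$, we have
\begin{equation}\label{g}
(\xi,\tau^a\alpha_{j,0})=g(a)\,(\xi,\alpha_{j,0})\qquad(j\in I,\ a\in\ZZ).
\end{equation}
So the sign of the root $\tau^a\alpha_{j,0}$ is that of $g(a)$, whatever $j$ is. As $g$ is periodic, there is a least $N\geq1$ with $g(N)<0$. For $0\leq a<N$ the roots $c_0\cdots c_{a-1}\alpha_{j,a}=\tau^a\alpha_{j,0}$ are positive. Hence the expression $w=c_0\cdots c_{N-1}$ is reduced.

The positive root $\tau^{N-1}\alpha_{j,0}$ is made negative by $\tau$, so it equals some $\alpha_{k,-1}$, and $\tau^N\alpha_{j,0}=-\varepsilon\alpha_{k,-1}$. Thus $g(N)=-g(N-1)$, and the recurrence gives $g(a+N)=g(N)g(a)$ for all $a$. By (\ref{g}), the vector $\tau^{-N}\xi-g(N)\xi$ is orthogonal to all the $\tau^a\alpha_{j,0}$. These roots span the whole space, since for $a\geq0$ the difference $\tau^a\alpha_{j,0}-\alpha_{j,a}$ is a combination of the $\alpha_{k,b}$ with $0\leq b<a$. Therefore
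$$w^{-1}\xi=\sigma^N\tau^{-N}\xi=g(N)\,\sigma^N\xi$$
is antidominant, and $w=w_0$. It remains to conjugate by $\sigma^a$.\qed

\section{Matrix coefficients}\label{mat}

\subsection{Statement}\label{matst}

Let $\bU$ be the quantum group of $\Delta$ over $\QQ(t)$. It has Chevalley generators $e_\kappa,f_\kappa$ indexed by the vertices $\kappa$, divided powers $f_\kappa^{(n)}=f_\kappa^n/[n]!$, and negative part $\bU^-$. Fix a vertex $\iota$ and put $\lambda=\varpi_\iota$. Let $\bV$ be the simple module of highest weight $\lambda$, with highest weight vector $v$. The annihilator of $v$ in $\bU^-$ is the left ideal generated by $f_\iota^2$ and the $f_\kappa$ with $\kappa\neq\iota$ \cite[5.15]{Jan}.

Let $(\rho_1,\dots,\rho_\ell)$ be a reduced word for $w_0$, and put
$$d_k=(\lambda,s_{\rho_1}\cdots s_{\rho_{k-1}}\alpha_{\rho_k})\geq 0,\qquad v_k=f_{\rho_k}^{(d_k)}\cdots f_{\rho_1}^{(d_1)}v,\qquad v_0=v.$$
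By $sl_2$-theory, $v_k$ is a nonzero vector of weight $s_{\rho_k}\cdots s_{\rho_1}\lambda$, and $f_{\rho_k}^{d_k+1}v_{k-1}=0$. The vector $v_-=v_\ell$ spans the lowest weight space. Put $\beta=\lambda-w_0\lambda$, and define a linear form $\phi$ on $\bU^-_{-\beta}$ by $fv=\phi(f)v_-$.

\begin{prop}\label{pos}
If $f\in\bU^-_{-\beta}$ is a product of divided powers, then $\phi(f)\in\NN[t^{\pm}]$.
\end{prop}

\subsection{Reminder on quiver Hecke algebras}

Let $h$ be the height of $\beta$. A word is a sequence of vertices $\nu=\nu_1\cdots\nu_h$ with $\sum_k\alpha_{\nu_k}=\beta$. We put $f_\nu=f_{\nu_h}\cdots f_{\nu_1}$.

Let $R$ be the graded $\CC$-algebra attached to $\Delta$ and $\beta$ in \cite[\S2.1]{KL} (see also \cite{Rou}). Its generators are the following:
\begin{itemize}
\item orthogonal idempotents $1_\nu$ of degree $0$, one for each word, with sum $1$;
\item elements $x_1,\dots,x_h$ of degree $2$, which commute with each other and with the $1_\nu$;
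\item elements $\psi_1,\dots,\psi_{h-1}$, such that $\psi_k1_\nu=1_{(k,k+1)\nu}\psi_k$ has degree $-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})$.
\end{itemize}
Modules are graded and finite dimensional, and $\dim_t$ is the graded dimension. The other relations of $R$ enter only through three elementary facts from \cite[\S2]{KL}.

\smallskip

(a) \emph{Basis} \cite[Theorem 2.5]{KL}. Choose any reduced expression for each $\pi\in\mathfrak{S}_h$, and let $\psi_\pi$ be the corresponding product of the $\psi_k$. The elements $\psi_\pi\,x\,1_\nu$, with $x$ a monomial in the $x_k$, form a basis of $R$.

(b) \emph{NilHecke algebras} \cite[\S2.2]{KL}. Let $\nu=\kappa_1^{n_1}\kappa_2^{n_2}\cdots$, and cut $\{1,\dots,h\}$ into consecutive blocks of sizes $n_1,n_2,\dots$. The $\psi_\pi\,x\,1_\nu$ with $\pi$ preserving each block span a tensor product $H$ of nilHecke algebras. Up to shift, $H$ has a single simple module, whose graded dimension is $\prod_k[n_k]!$.

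(c) \emph{Serre relations} \cite[Proposition 2.13 and its corollaries]{KL}. For each module $X$, the rule $f_\nu\mapsto\dim_t(1_\nu X)$ defines a linear form $\ch X$ on $\bU^-_{-\beta}$.

\smallskip

Applying (b) to $1_\nu X$, we see that
\begin{equation}\label{chpos}
(\ch X)(f)\in\NN[t^{\pm}]\quad\text{for every product of divided powers }f\in\bU^-_{-\beta}.
\end{equation}
By (a), the module $X_\nu=R1_\nu/\sum_kR1_\nu x_k$ has the basis $(\psi_\pi1_\nu)_\pi$. Therefore
$$(\ch X_\nu)(f_{\nu'})=\sum_{\pi\,:\,\pi\nu=\nu'}\ \prod_{k<l,\ \pi(k)>\pi(l)}t^{-(\alpha_{\nu_k},\alpha_{\nu_l})}.$$
Up to a constant factor, this is the value on $(f_\nu,f_{\nu'})$ of the standard bilinear form of $\bU^-$, which is nondegenerate \cite[33.1.3]{Lus}. Passing to composition factors, we see that \emph{the characters of the simple modules span the dual of $\bU^-_{-\beta}$}.

\subsection{Proof of proposition \ref{pos}}

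We will show that $\phi$ is the character of a simple module.

Fix an infinite sequence $\kappa_1,\kappa_2,\dots$ in which every vertex occurs infinitely often. Choose it to begin with the vertices other than $\iota$, each taken once, followed by $\rho_1,\dots,\rho_\ell$. An exponent is a sequence $n=(n_k)$ in $\NN$ with $\sum_kn_k\alpha_{\kappa_k}=\beta$. It gives the word $\nu(n)=\kappa_1^{n_1}\kappa_2^{n_2}\cdots$.

Order the exponents lexicographically. Every word comes from a largest exponent, obtained by taking each $n_k$ in turn as large as possible. As there are finitely many words, every nonzero form $\phi'$ on $\bU^-_{-\beta}$ has a \emph{leading exponent}, the largest $n$ such that $\phi'(f_{\nu(n)})\neq0$.

\begin{lem}\label{lead}
Let $L$ be a simple module, and let $n$ be the leading exponent of $\ch L$. Then $n$ determines $L$ up to shift, and $\dim_t(1_{\nu(n)}L)$ is a power of $t$ times $\prod_k[n_k]!$.
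\end{lem}

\demo Put $\nu=\nu(n)$. The module $L$ is killed by the two-sided ideal $J$ generated by the $1_{\nu(n')}$ with $n'>n$. We claim that the algebra $H$ of (b) maps onto $1_\nu(R/J)1_\nu$.

By (a), it suffices to consider $\pi$ with $\pi\nu=\nu$ which does not preserve every block, and to find a reduced expression for which $\psi_\pi1_\nu\in J$. Let the $k$-th block be the first one not preserved, and let $p=n_1+\dots+n_k$. Let $b>p$ be minimal such that $\pi(b)$ lies in this block. Then $\nu_b=\kappa_k$, and $\pi(b')>\pi(b)$ for $p<b'<b$. So $\pi=\pi'z$ with additive lengths, where $z$ is the cycle which sends $b$ to $p+1$ and each such $b'$ to $b'+1$. We can therefore take $\psi_\pi1_\nu=\psi_{\pi'}1_{z\nu}\psi_z$. The word $z\nu$ begins with $\kappa_1^{n_1}\cdots\kappa_{k-1}^{n_{k-1}}\kappa_k^{n_k+1}$, so it is $\nu(n')$ for some $n'>n$. This proves the claim.

As for any idempotent, the nonzero space $1_\nu L$ is a simple module over $1_\nu(R/J)1_\nu$, and it determines the simple $R/J$-module $L$. By the claim it is the simple $H$-module, and (b) concludes.\qed

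\medskip

End of the proof of proposition \ref{pos}:

\noindent Let $n^*=(0,\dots,0,d_1,\dots,d_\ell,0,\dots)$, with $d_k$ placed at $\rho_k$. This is the leading exponent of $\phi$, because $f_\kappa v=0$ for $\kappa\neq\iota$, $f_{\rho_k}^{d_k+1}v_{k-1}=0$, and $v_\ell\neq0$. Write $\phi$ as a $\QQ(t)$-linear combination of characters of simple modules, pairwise distinct up to shift. Their leading exponents are distinct by lemma \ref{lead}. Hence one of these modules, say $L$, has leading exponent $n^*$.

A word which begins with a vertex $\kappa\neq\iota$ comes from an exponent larger than $n^*$. So does a word which begins with $\iota\iota$, since the first nonzero entry of $n^*$ is a $1$ placed at $\iota$. Thus $\ch L$ vanishes on the annihilator of $v$ in $\bU^-_{-\beta}$. This annihilator is the kernel of $\phi$, so $\ch L$ is a multiple of $\phi$. On $f_{\rho_\ell}^{(d_\ell)}\cdots f_{\rho_1}^{(d_1)}$ the form $\phi$ takes the value $1$, while $\ch L$ takes a power of $t$ by lemma \ref{lead}. So $\phi$ is the character of a shift of $L$, and (\ref{chpos}) applies.\qed

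\section{Application to $q,t$-characters}\label{app}

\subsection{A formula for fundamental representations}

Fix $i\in I$. We apply section \ref{mat} to $\lambda=\varpi_{i,0}$ and to the reduced expression $c_1\cdots c_N$ of proposition \ref{cox}. Let $\Omega=I\times\{0,\dots,N\}$, and let $(\delta_{j,a})$ be the standard basis of $\ZZ^\Omega$. For $n\in\ZZ^\Omega$ put
$$\mu_a(n)=\lambda-\sum_{k\in I,\ 0\leq b<a}n_{k,b}\,\alpha_{k,b}\qquad(0\leq a\leq N+1),$$
\begin{equation}\label{u}
u_{j,a}(n)=(\mu_a(n),\alpha_{j,a})-n_{j,a}=(\mu_{a+1}(n),\alpha_{j,a})+n_{j,a}\qquad((j,a)\in\Omega),
\end{equation}
and $m(n)=\prod_{(j,a)\in\Omega}Y_{j,a}^{u_{j,a}(n)}$. For $n\in\NN^\Omega$ put
$$f^{(n)}=\Big(\prod_{j\in I}f_{j,N}^{(n_{j,N})}\Big)\cdots\Big(\prod_{j\in I}f_{j,0}^{(n_{j,0})}\Big).$$
The factors inside one bracket commute. Let $\mathcal{N}$ be the finite set of $n\in\NN^\Omega$ such that $\mu_{N+1}(n)=w_0\lambda$.

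\begin{thm}\label{formula}
We have $F_t(Y_{i,0})=\sum_{n\in\mathcal{N}}\phi(f^{(n)})\,m(n)$.
\end{thm}

\demo Let $\chi$ be the right hand side, which lies in $\Yim_t$ by proposition \ref{pos}. We check the two properties which characterize $F_t(Y_{i,0})$.

\smallskip

\emph{Dominant monomials.} Define $n^\circ$ by $n^\circ_{j,0}=0$ and $n^\circ_{j,a}=(\lambda,c_1\cdots c_{a-1}\alpha_{j,a})$ for $1\leq a\leq N$. These last entries are the numbers $d_k$ of section \ref{matst}. So $n^\circ\in\mathcal{N}$ and $\phi(f^{(n^\circ)})=1$. For $a\geq1$ we have $\mu_a(n^\circ)=c_{a-1}\cdots c_1\lambda$, whence $m(n^\circ)=Y_{i,0}$.

For any $n\in\mathcal{N}$ we have
$$2\sum_{(j,a)\in\Omega}n_{j,a}\,u_{j,a}(n)=\sum_{a=0}^N\big(|\mu_a(n)|^2-|\mu_{a+1}(n)|^2\big)=|\lambda|^2-|w_0\lambda|^2=0.$$
If $m(n)$ is dominant, every product $n_{j,a}u_{j,a}(n)$ therefore vanishes, and (\ref{u}) forces $n_{j,a}=\max\big(0,-(\mu_{a+1}(n),\alpha_{j,a})\big)$. Starting from $\mu_{N+1}(n)=w_0\lambda$, this determines $n$ by descending induction on $a$. Hence $n=n^\circ$. So $Y_{i,0}$ is the only dominant monomial of $\chi$, and its coefficient is $1$.

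\smallskip

\emph{Screening.} Let $j\in I$ and $0\leq a\leq N-2r_j$. Adding $\delta_{j,a}-\delta_{j,a+2r_j}$ to $n\in\ZZ^\Omega$ subtracts $\alpha_{j,a}$ from $\mu_b(n)$ for $a<b\leq a+2r_j$, and leaves the other $\mu_b(n)$ unchanged. Comparing (\ref{u}) with (\ref{A2}), we get
\begin{equation}\label{move}
m(n+\delta_{j,a}-\delta_{j,a+2r_j})=m(n)A_{j,a+r_j}^{-1}.
\end{equation}
Now
$$S_j(\chi)=\sum_{n\in\mathcal{N}}\ \sum_{a=0}^N[u_{j,a}(n)]\,\phi(f^{(n)})\,\langle m(n),a\rangle .$$
Group the terms according to $n'=n+\delta_{j,a}$. We have $\mu_{N+1}(n')=w_0\lambda-\alpha_\kappa$, where $\kappa$ is the vertex $(j,\,a\bmod 2r_j)$, so $n'$ determines $\kappa$. The group of $n'$ is indexed by the $a$ such that $(j,a)\in\Omega$ represents $\kappa$ and $n'_{j,a}\geq1$. By (\ref{move}) and (\ref{class}), its terms all carry the same class $\langle m(n'-\delta_{j,a}),a\rangle$.

The generator $e_\kappa$ kills $v$ and commutes with $f_{\kappa'}$ for $\kappa'\neq\kappa$. On a vector $y$ of weight $\mu$ it satisfies
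$$e_\kappa f_\kappa^{(p+1)}y=f_\kappa^{(p+1)}e_\kappa y+[(\mu,\alpha_\kappa)-p]\,f_\kappa^{(p)}y .$$
Moving $e_\kappa$ to the right, we obtain
$$e_\kappa f^{(n')}v=\sum_a\,[u_{j,a}(n'-\delta_{j,a})]\,\phi(f^{(n'-\delta_{j,a})})\,v_- ,$$
where $a$ runs over the same set. The left hand side is zero, because $w_0\lambda-\alpha_\kappa$ is not a weight of $\bV$. So every group sums to zero, and $S_j(\chi)=0$. By lemma \ref{scr}, $\chi\in\K_t$.\qed

\subsection{Standard modules}

\begin{thm}\label{main}
For every simple Lie algebra $\Glie$ and every standard module $M$ of $\U_q(\hat{\Glie})$, the $q,t$-character $\chi_{q,t}(M)$ has coefficients in $\NN[t^{\pm}]$, and its monomials are exactly those of $\chi_q(M)$.
\end{thm}

\demo By theorem \ref{formula} and proposition \ref{pos}, $F_t(Y_{i,0})$ is a finite sum with coefficients in $\NN[t^{\pm}]$. At $t=1$, the difference $F_t(Y_{i,0})-\chi_q(V_{i,0})$ is killed by every $S_j$ and has no dominant monomial. It is zero by lemma \ref{scr} (i). After a shift of spectral parameters, the same holds for every $F_t(Y_{i,l})$.

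It follows from (\ref{std}) that $\chi_{q,t}(M)$ has coefficients in $\NN[t^{\pm1/2}]$ and specializes to $\chi_q(M)$ at $t=1$. Only integer powers of $t$ occur. Indeed, by (\ref{move}) each $m(n)$ with $n\in\mathcal{N}$ is $Y_{i,0}$ times a product of factors $A_{j,b}^{\pm1}$, and $\gamma(A_{j,b},\cdot\,)$ is even by (\ref{gamma}). Finally, a nonzero element of $\NN[t^{\pm}]$ does not vanish at $t=1$, so no monomial is lost in the specialization.\qed

\medskip

The theorem extends at once to a decomposable finite Cartan matrix and to spectral parameters in $\CC^*$. Variables attached to different components, or to different cosets of $q^{\ZZ}$, commute, and both characters factor accordingly.

\subsection{Complement: two examples}

Take type $C_2$, with $r_1=1$, $r_2=2$ and $i=2$. Here $N=6$, and the relevant component of $\Delta$ is the chain with vertices $x=(2,0)$, $y=(1,1)$, $z=(2,2)$. The parameters $0,\dots,6$ spell $xyzyxyz$, and $v_-=f_zf_yf_xv$. The five occurrences of the subword $xyz$ give
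$$F_t(Y_{2,0})=Y_{2,0}+Y_{1,1}Y_{1,3}Y_{2,4}^{-1}+Y_{1,1}Y_{1,5}^{-1}+Y_{2,2}Y_{1,3}^{-1}Y_{1,5}^{-1}+Y_{2,6}^{-1}.$$

Take type $D_4$, with $i=2$ the central vertex. Dropping the second indices, we have $f^{(n^\circ)}=f_2(f_1f_3f_4)f_2^{(2)}(f_1f_3f_4)f_2$. The monomial $Y_{2,2}Y_{2,4}^{-1}$ corresponds to $f_2(f_1f_3f_4)f_2f_2(f_1f_3f_4)f_2$, so its coefficient is $t+t^{-1}$.

\begin{thebibliography}{KTWWY}

\bibitem[BR]{BR} A. Berenstein and D. Rupel, \emph{Quantum cluster characters of Hall algebras}, arXiv:1308.2992.

\bibitem[FHOO]{FHOO} R. Fujita, D. Hernandez, S.-j. Oh and H. Oya, \emph{Isomorphisms among quantum Grothendieck rings and cluster algebras}, arXiv:2304.02562.

\bibitem[FL]{FL} L. Francone and B. Leclerc, \emph{An introduction to $(G,c)$-bands}, arXiv:2508.19066.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001), 23--57.

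\bibitem[FO]{FO} R. Fujita and S.-j. Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, arXiv:2007.03159.

\bibitem[FQ]{FQ} R. Fujita and F. Qin, \emph{Freezing operators in representation theory of quantum loop algebras}, arXiv:2601.00687.

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. 248 (1999), 163--205.

\bibitem[H1]{H1} D. Hernandez, \emph{$t$-analogues des op\'erateurs d'\'ecrantage associ\'es aux $q$-caract\`eres}, Int. Math. Res. Not. 2003, no. 8, 451--475.

\bibitem[H2]{H2} D. Hernandez, \emph{Algebraic approach to $q,t$-characters}, Adv. Math. 187 (2004), 1--52.

\bibitem[H3]{H3} D. Hernandez, \emph{Monomials of $q$ and $q,t$-characters for non simply-laced quantum affinizations}, Math. Z. 250 (2005), 443--473, arXiv:math/0404187.

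\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. 701 (2015), 77--126.

\bibitem[J]{Jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012), 699--742.

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem[KTWWY]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, \emph{On category $\mathcal{O}$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. 119 (2019), 1179--1233.

\bibitem[L]{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

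\bibitem[Na]{Nak} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. 160 (2004), 1057--1097.

\bibitem[Ne]{Neg} A. Negu\c{t}, \emph{$q,t$-characters via shuffle algebras}, arXiv:2612.11690.

\bibitem[OS]{OS} S.-j. Oh and U. R. Suh, \emph{Twisted and folded Auslander--Reiten quivers and applications to the representation theory of quantum affine algebras}, arXiv:2011.03611.

\bibitem[R]{Rou} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[S]{St} R. Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math. Soc. 91 (1959), 493--504.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Representations of shifted affine quantum groups and Coulomb branches}, arXiv:2503.06262.

\bibitem[Z1]{Z1} A. M. Zeitlin, \emph{Differential monodromy, $q$-opers, and universal $(G,q)$-Wronskians}, arXiv:2611.13446.

\bibitem[Z2]{Z2} A. M. Zeitlin, \emph{The $q$-Miura transformation and fundamental $q$-characters}, arXiv:2611.40362.

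\end{thebibliography}

\end{document}
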